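\documentclass[reqno]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb,mathtools}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{definition}[thm]{Definition}

\DeclareMathOperator{\arm}{arm}
\DeclareMathOperator{\leg}{leg}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\Part}{Part}
\DeclareMathOperator{\dig}{dig}
\DeclareMathOperator{\val}{val}
\newcommand{\Ht}{\widetilde{H}}
\newcommand{\ps}{\mathsf{p}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\SP}{\#\mathsf{P}}

\title{Complexity of the Hilbert series of Garsia--Haiman modules}
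\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the problem of finding an efficient formula for the Hilbert series $F_\mu(q,t)$ of the Garsia--Haiman module of a partition $\mu\vdash n$. We prove that computing the coefficients of $F_\mu(q,t)$ is $\SP$-complete when $\mu$ is given in unary, and that this is already true at $t=0$. In particular, computing the Betti numbers of Springer fibers of type $A$ is $\SP$-complete, and computing Kirillov's polynomials, which count triangular matrices by Jordan type, is $\SP$-hard. The classical recursion over subdiagrams computes $F_\mu(q,t)$ in time $\exp(O(n^{1/2}))$. We show that the exponent $1/2$ is optimal under the exponential time hypothesis. Furthermore, the problem remains $\SP$-hard when $t$ is fixed to any rational number other than $\pm1$. The main tool is a congruence which expresses a Taylor coefficient of $F_\mu(q,t)$ at $q=1$ as a count of packings of the columns of $\mu$ into bins of prime size.
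\end{abstract}

\maketitle

\textit{2020 Mathematics Subject Classification:} 05E05, 05E10, 68Q17.

\section{Introduction}\label{Sec: Introduction}
The Hilbert series of a Garsia--Haiman module is a $q,t$-analogue of $n!$ indexed by a single partition. Several of its specializations are given by product formulas, and it is natural to ask whether the whole polynomial has a formula that is as easy to evaluate. We answer this question in the negative, under standard hypotheses of complexity theory. Before stating the results, we recall the two settings in which the question arises and what is known about the complexity of related numbers.

\subsection{Garsia--Haiman modules}
For a partition $\mu\vdash n$, Garsia and Haiman \cite{GH93} defined a bigraded $\mathfrak{S}_n$-module $V_\mu$, spanned by the partial derivatives of a determinant in two sets of $n$ variables. Haiman \cite{Hai01} proved that its Frobenius characteristic is the modified Macdonald polynomial $\Ht_\mu[X;q,t]$. Hence its \emph{Hilbert series} is
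\[
    F_\mu(q,t)\coloneqq\sum_{i,j\ge0}\dim (V_\mu)_{i,j}\,q^it^j=\langle \Ht_\mu[X;q,t],\ps_1^n\rangle,
\]
where $\ps_k$ denotes the $k$-th power sum, and $F_\mu(1,1)=n!$. There are product formulas for $F_\mu$ on each of the curves $q=1$, $t=1$ and $qt=1$; see \cite[Ch.~VI, \S8]{Mac95}. Away from these curves one has the formula of Haglund, Haiman and Loehr \cite{HHL05}, which has $n!$ terms, and the recursion
\begin{equation}\label{eq: recursion}
    F_\mu(q,t)=\sum_{\nu}c_{\mu\nu}(q,t)\,F_\nu(q,t),
\end{equation}
which comes from Macdonald's Pieri rule. Here $\nu$ runs over the partitions obtained by removing one cell from $\mu$, and the rational functions $c_{\mu\nu}$ are recalled in \eqref{eq: Pieri}. The search for better formulas has led to results for special shapes. Garsia and Haglund \cite{GH12} treated partitions with two columns, and Yoo \cite{Yoo10} treated hooks; see also \cite{LN11}.

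\subsection{Springer fibers and triangular matrices}
The case $t=0$ has a longer history. Let $\mathcal{B}_\lambda$ be the \emph{Springer fiber} of $\lambda\vdash n$, that is, the variety of complete flags preserved by a nilpotent matrix of Jordan type $\lambda$. If $\lambda$ is the conjugate of $\mu$, then $F_\mu(q,0)$ is the Green polynomial $Q^\lambda_{(1^n)}(q)$, and
\begin{equation}\label{eq: Springer}
    F_\mu(q,0)=\sum_{i\ge0}\dim H^{2i}(\mathcal{B}_\lambda)\,q^i;
\end{equation}
see \cite{HS77,GP92} and \cite[Ch.~III, \S7]{Mac95}. When $q$ is a prime power, this is also the number of points of $\mathcal{B}_\lambda$ over $\mathbb{F}_q$. The sum of the Betti numbers is a multinomial coefficient, and the top Betti number is given by the hook length formula. The others are known through recursions and tableau statistics \cite{Fre09}.

Kirillov \cite{Kir95} posed the problem of determining the number $A_\lambda(q)$ of strictly upper triangular $n\times n$ matrices over $\mathbb{F}_q$ of Jordan type $\lambda$. Later work on these polynomials includes \cite{Yip18,FK22}. Counting in two ways the pairs formed by a nilpotent matrix of type $\lambda$ and a flag that it preserves gives
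\begin{equation}\label{eq: Kirillov}
    A_\lambda(q)\,[n]_q!=O_\lambda(q)\,F_\mu(q,0).
\end{equation}
The number $O_\lambda(q)$ of all nilpotent matrices of type $\lambda$ is an explicit product \cite[Ch.~II, (1.6)]{Mac95}, so Kirillov's problem is equivalent to the evaluation of $F_\mu(q,0)$.

\subsection{Formulas and complexity}
Following Wilf \cite{Wil82}, we judge a formula by the time needed to evaluate it. A product of hook lengths, or a determinant of polynomial size with explicit entries, can be evaluated in time polynomial in $n$. A $\SP$-hardness result excludes every such formula, unless all functions in $\SP$ are computable in polynomial time.

Narayanan \cite{Nar06} proved that Kostka numbers and Littlewood--Richardson coefficients are $\SP$-complete for partitions written in binary, so that $n$ may be exponentially large in the input size. The results closest to ours are those of Hepler \cite{Hep94} and of Ikenmeyer, Pak and Panova \cite{IPP24} on the hardness of the character values $\chi^\lambda(\rho)$ of $\mathfrak{S}_n$. They use two partitions to encode a packing problem: the cycle type $\rho$ lists the items and $\lambda$ lists the bins. The polynomial $F_\mu$ is a graded character value at the identity, so there is no cycle type in which to store the items. As far as we know, no hardness result was available for $F_\mu(q,t)$ or for $F_\mu(q,0)$.

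\subsection{Main results}
Throughout the paper, partitions are written in unary, so that $\mu\vdash n$ is an input of size $n$. Hardness refers to polynomial time Turing reductions.

\begin{thm}\label{thm: main theorem}
The Hilbert series $F_\mu(q,t)$ satisfies the following.
\begin{enumerate}[(a)]
    \item Given $\mu$ and $i$, it is $\SP$-complete to compute the coefficient of $q^i$ in $F_\mu(q,0)$. Likewise, given $\mu$, $i$ and $j$, it is $\SP$-complete to compute $\dim(V_\mu)_{i,j}$.
    \item The recursion \eqref{eq: recursion} computes $F_\mu(q,t)$ in time $\exp(O(n^{1/2}))$. If the exponential time hypothesis holds, then there is no $\varepsilon>0$ for which $F_\mu(q,0)$ can be computed in time $\exp(O(n^{1/2-\varepsilon}))$.
    \item For every fixed rational number $t_0\neq\pm1$, it is $\SP$-hard to compute the polynomial $F_\mu(q,t_0)$.
\end{enumerate}
\end{thm}

Since $F_\mu(q,1)$ has a product formula, part (c) decides every rational value of $t_0$ except $-1$. Equations \eqref{eq: Springer} and \eqref{eq: Kirillov} give the following consequence.

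\begin{corollary}
Computing the Betti numbers of the Springer fiber $\mathcal{B}_\lambda$ is $\SP$-complete, and computing Kirillov's polynomial $A_\lambda(q)$ is $\SP$-hard. If the exponential time hypothesis holds, neither problem can be solved in time $\exp(O(n^{1/2-\varepsilon}))$ with $\varepsilon>0$.
\end{corollary}

The proof of Theorem~\ref{thm: main theorem} rests on a congruence (Theorem~\ref{thm: congruence}), which we call the \emph{packing congruence}. If $\mu$ has $m$ columns and $n=rp$ for a prime $p$, then modulo $p$ the polynomial $F_\mu(q,t)$ is divisible by $(1-q)^{m-r}$, and the quotient at $q=1$ is a weighted count of the ways to pack the columns into $r$ bins of size $p$. Thus the partition supplies the items and the prime supplies the bins. We derive the congruence from Do\l\k{e}ga's cumulant expansion of Macdonald polynomials \cite{Dol17,Dol19}. The strategy of using a different instance for each prime, and then applying the Chinese remainder theorem, is that of Brightwell and Winkler \cite{BW91}.

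We also consider the case in which both parameters are fixed. Here we prove a weaker form of hardness.

\begin{thm}\label{thm: fixed point}
Fix an odd prime $p$ and integers $q_0\neq1$ and $t_0$ such that $q_0\equiv1$ and $t_0\equiv0\pmod p$. Then counting the satisfying assignments of a $3$-CNF formula modulo $p$ reduces in polynomial time to computing the integer $F_\mu(q_0,t_0)$. In particular, this integer cannot be computed in polynomial time unless $\mathsf{NP}=\mathsf{RP}$.
\end{thm}

For instance, Theorem~\ref{thm: fixed point} applies to the number of points of $\mathcal{B}_\lambda$ over a fixed finite field $\mathbb{F}_{q_0}$ whenever $q_0-1$ has an odd prime factor.

\subsection{Organization}
Section~\ref{Sec: Preliminaries} fixes notation and collects the known results that we use. In Section~\ref{Sec: congruence} we prove the packing congruence. In Section~\ref{Sec: encoding} we encode a Boolean formula as a packing problem whose numbers have almost linear size, as needed for the exponent $1/2$. Section~\ref{Sec: proof of main theorem} contains the proof of Theorem~\ref{thm: main theorem}, and Section~\ref{Sec: fixed point} contains the proof of Theorem~\ref{thm: fixed point}. The cases that we leave open are discussed in Section~\ref{Sec: Future}. Two elementary lemmas are proved in Appendix~\ref{Sec: Appendix}.

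\section{Preliminaries}\label{Sec: Preliminaries}
\subsection{Partitions}
We write $[m]=\{1,\dots,m\}$, and $\Part(A)$ for the set of set partitions of a finite set $A$. The number of blocks of $\pi\in\Part(A)$ is $|\pi|$. We identify a partition $\mu$ with its French diagram $\{(i,j):1\le j\le\mu_i\}$, where $i$ is the row index counted from the bottom. For a cell $u$, we let $\arm(u)$ be the number of cells to its right in its row, and $\leg(u)$ the number of cells above it in its column.

Suppose that $\mu$ has $m$ columns, of heights $h_1\ge\dots\ge h_m$. For a nonempty subset $A\subseteq[m]$, let $\mu_A$ be the partition formed by the columns indexed by $A$, kept in the same order, and let
\[
    h(A)\coloneqq\sum_{j\in A}h_j=|\mu_A|.
\]
Columns of equal height are always distinguished by their indices.

\subsection{Symmetric functions}
Let $\Lambda$ be the ring of symmetric functions with coefficients in $\ZZ[q,t]$. The Hall inner product $\langle-,-\rangle$ takes values in $\ZZ[q,t]$ on $\Lambda$. If $P$ is a power of a prime $p$, then $\ps_1^P-\ps_P\in p\Lambda$ by the multinomial theorem. Therefore, for $f\in\Lambda$ and $r\ge1$,
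\begin{equation}\label{eq: Frobenius}
    \langle f,\ps_1^{rP}\rangle\equiv\langle f,\ps_P^r\rangle\pmod p.
\end{equation}

\begin{lem}\label{lem: pairing}
Let $f_1,\dots,f_k\in\Lambda$ be homogeneous, with degrees adding up to $rN$. Then $\langle f_1\cdots f_k,\ps_N^r\rangle=0$ unless every degree is a multiple of $N$. If $\deg f_i=r_iN$ for all $i$, then
\[
    \frac{\langle f_1\cdots f_k,\ps_N^r\rangle}{r!}=\prod_{i=1}^k\frac{\langle f_i,\ps_N^{r_i}\rangle}{r_i!}.
\]
\end{lem}
\begin{proof}
The power sum basis is orthogonal and $\langle\ps_N^j,\ps_N^j\rangle=N^jj!$. Hence $f\mapsto\sum_{j\ge0}\langle f,\ps_N^j\rangle/j!$ is the algebra homomorphism that sends $\ps_N$ to $N$ and all other power sums to $0$.
\end{proof}

A \emph{filling} of $\mu$ is a map $\sigma:\mu\to\ZZ_{>0}$, and $x^\sigma=\prod_{u\in\mu}x_{\sigma(u)}$. Let $\Des(\sigma)$ be the set of cells $(i,j)$ with $i>1$ and $\sigma(i,j)>\sigma(i-1,j)$. An ordered pair of cells $((i,j),(i',j'))$ is \emph{attacking} if either $i=i'$ and $j<j'$, or $i=i'+1$ and $j>j'$. Let $\Inv(\sigma)$ be the set of attacking pairs $(u,v)$ with $\sigma(u)>\sigma(v)$, and put
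\[
    \maj(\sigma)=\sum_{u\in\Des(\sigma)}(\leg(u)+1),\qquad
    \inv(\sigma)=|\Inv(\sigma)|-\sum_{u\in\Des(\sigma)}\arm(u).
\]
The integer $\inv(\sigma)$ is nonnegative \cite[Section~2]{HHL05}.

\begin{thm}\cite[Theorem~2.2]{HHL05}\label{thm: HHL}
For every partition $\mu$, we have
\[
    \Ht_\mu[X;q,t]=\sum_{\sigma:\mu\to\ZZ_{>0}}q^{\inv(\sigma)}t^{\maj(\sigma)}x^\sigma.
\]
\end{thm}

We need two more classical facts. The coefficient of the hook Schur function $s_{(n-k,1^k)}$ in $\Ht_\mu$ is the $k$-th elementary symmetric function of the monomials $q^{j-1}t^{i-1}$, where $(i,j)$ runs over the cells of $\mu$ other than $(1,1)$ \cite[Ch.~VI, \S8, Ex.~2]{Mac95}. Since $\ps_n=\sum_k(-1)^ks_{(n-k,1^k)}$, this gives
\begin{equation}\label{eq: long cycle}
    \langle\Ht_\mu,\ps_n\rangle=\prod_{(i,j)\in\mu\setminus\{(1,1)\}}\left(1-q^{j-1}t^{i-1}\right).
\end{equation}
The coefficients in \eqref{eq: recursion} are
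\begin{equation}\label{eq: Pieri}
    c_{\mu\nu}=\prod_{u\in R}\frac{t^{\leg(u)}-q^{\arm(u)+1}}{t^{\leg(u)}-q^{\arm(u)}}
    \prod_{u\in C}\frac{q^{\arm(u)}-t^{\leg(u)+1}}{q^{\arm(u)}-t^{\leg(u)}},
\end{equation}
where $R$ and $C$ are the sets of cells of $\nu$ in the row and in the column of the removed cell, and arms and legs are taken in $\mu$; see \cite[Ch.~VI, \S6]{Mac95} and \cite{GH12}.

\subsection{Counting problems}
A \emph{$3$-CNF formula} $\varphi$ is a conjunction of $\ell$ clauses, each of which is a disjunction of three literals, not necessarily distinct. We assume that every variable occurs in some clause. The number $\#\varphi$ of satisfying assignments is then at most $2^{3\ell}$. We use three standard facts.
\begin{itemize}
    \item Computing $\#\varphi$ is $\SP$-complete \cite{Val79}.
    \item The \emph{exponential time hypothesis} asserts that, for some $c>0$, satisfiability of $3$-CNF formulas with $v$ variables cannot be decided in time $O(2^{cv})$. By the sparsification lemma, it implies that satisfiability cannot be decided in time $2^{o(\ell)}$ \cite{IPZ01}.
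    \item If a polynomial time algorithm distinguishes the formulas with $\#\varphi=0$ from those with $\#\varphi=1$, then $\mathsf{NP}=\mathsf{RP}$ \cite{VV86}.
\end{itemize}
In our reductions we may assume that $\ell$ exceeds any given constant, since smaller formulas can be handled directly.

\section{The packing congruence}\label{Sec: congruence}
In this section, $\mu$ is a partition with $m$ columns, of heights $h_1,\dots,h_m$. We write $(t;t)_k=\prod_{i=1}^k(1-t^i)$.

\subsection{The cumulant expansion}
At $q=1$ the polynomial $\Ht_\mu$ factors over the columns of $\mu$. The following refinement is due to Do\l\k{e}ga \cite{Dol17,Dol19}. We need it over $\ZZ[q,t]$, and we include the short derivation from Theorem~\ref{thm: HHL}, which follows \cite{Dol19}.

\begin{lem}\label{lem: cumulants}
There are homogeneous elements $\kappa_B\in\Lambda$ of degree $h(B)$, indexed by the nonempty subsets $B\subseteq[m]$, such that for every nonempty $A\subseteq[m]$,
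\begin{equation}\label{eq: cumulants}
    \Ht_{\mu_A}=\sum_{\pi\in\Part(A)}(1-q)^{|A|-|\pi|}\prod_{B\in\pi}\kappa_B.
\end{equation}
\end{lem}
\begin{proof}
For a filling $\sigma$ of $\mu_A$ and a subset $B\subseteq A$, let $\sigma_B$ be the induced filling of $\mu_B$. Descents and legs are determined inside a column, so $\maj(\sigma)=\sum_{j\in A}\maj(\sigma_{\{j\}})$. An attacking pair lies in two different columns, and $\arm(u)$ counts the columns to the right of $u$ that reach the row of $u$. Hence $\inv(\sigma)=\sum_e\inv(\sigma_e)$, where $e$ runs over the two-element subsets of $A$. It follows that
\begin{equation}\label{eq: graphs}
    q^{\inv(\sigma)}=\prod_e\left(1+\left(q^{\inv(\sigma_e)}-1\right)\right)
    =\sum_{G}\prod_{e\in G}\left(q^{\inv(\sigma_e)}-1\right),
\end{equation}
where $G$ runs over the simple graphs on $A$, regarded as sets of edges. Define
\[
    \kappa_B\coloneqq\frac{1}{(1-q)^{|B|-1}}\sum_{\sigma:\mu_B\to\ZZ_{>0}}t^{\maj(\sigma)}x^\sigma
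    \sum_{\substack{G\text{ connected}\\ \text{graph on }B}}\ \prod_{e\in G}\left(q^{\inv(\sigma_e)}-1\right).
\]
A connected graph on $B$ has at least $|B|-1$ edges, and the factor of each edge is divisible by $1-q$. So $\kappa_B$ has coefficients in $\ZZ[q,t]$. Substituting \eqref{eq: graphs} into Theorem~\ref{thm: HHL} and grouping the graphs by the vertex sets of their components gives \eqref{eq: cumulants}. The term $\pi=\{A\}$ of \eqref{eq: cumulants} is $(1-q)^{|A|-1}\kappa_A$, so $\kappa_A$ is symmetric by induction on $|A|$.
\end{proof}

\begin{lem}\label{lem: one block}
For every nonempty $B\subseteq[m]$, we have
\[
    \langle\kappa_B,\ps_{h(B)}\rangle\big|_{q=1}=(|B|-1)!\prod_{j\in B}(t;t)_{h_j-1}.
\]
\end{lem}
\begin{proof}
Pair \eqref{eq: cumulants} for $A=B$ with $\ps_{h(B)}$. By Lemma~\ref{lem: pairing}, only the term $\pi=\{B\}$ survives. So the product \eqref{eq: long cycle} for $\mu_B$ equals $(1-q)^{|B|-1}\langle\kappa_B,\ps_{h(B)}\rangle$. The bottom row contributes $\prod_{k=1}^{|B|-1}(1-q^k)$ to this product, which becomes $(|B|-1)!$ after we divide by $(1-q)^{|B|-1}$ and set $q=1$. The other cells of column $j$ contribute $(t;t)_{h_j-1}$ at $q=1$.
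\end{proof}

\subsection{The congruence}
Define $F^{(k)}_\mu(t)\in\ZZ[t]$ by the Taylor expansion
\[
    F_\mu(q,t)=\sum_{k\ge0}F_\mu^{(k)}(t)\,(1-q)^k.
\]
We call $\pi\in\Part([m])$ \emph{$N$-balanced} if $h(B)=N$ for every block $B$, and we set
\[
    W_N(\mu)\coloneqq\sum_{\pi\ N\text{-balanced}}\ \prod_{B\in\pi}(|B|-1)!.
\]

\begin{thm}\label{thm: congruence}
Let $p$ be a prime, and let $\mu\vdash rp$ have $m\ge r$ columns. Then $F_\mu^{(k)}(t)\equiv0\pmod p$ for $k<m-r$, and
\[
    F_\mu^{(m-r)}(t)\equiv r!\,W_p(\mu)\prod_{j=1}^m(t;t)_{h_j-1}\pmod p.
\]
\end{thm}
\begin{proof}
By \eqref{eq: Frobenius} and \eqref{eq: cumulants},
\[
    F_\mu(q,t)\equiv\sum_{\pi\in\Part([m])}(1-q)^{m-|\pi|}\Big\langle\prod_{B\in\pi}\kappa_B,\ \ps_p^r\Big\rangle\pmod p.
\]
By Lemma~\ref{lem: pairing}, the term of $\pi$ vanishes unless every $h(B)$ is a multiple of $p$. In that case $|\pi|\le r$, with equality exactly when $\pi$ is $p$-balanced. Hence the right-hand side is divisible by $(1-q)^{m-r}$. By Lemma~\ref{lem: pairing} again, the quotient at $q=1$ is
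\[
    r!\sum_{\pi\ p\text{-balanced}}\ \prod_{B\in\pi}\langle\kappa_B,\ps_p\rangle\big|_{q=1}.
\]
Now apply Lemma~\ref{lem: one block}. The product of the factors $(t;t)_{h_j-1}$ is the same for every $\pi$, and the theorem follows.
\end{proof}

\begin{example}
Let $\mu=(4,2)$, whose columns have heights $2,2,1,1$, and take $p=3$ and $r=2$. There are two $3$-balanced set partitions, so $W_3(\mu)=2$. We have
\begin{align*}
    F_\mu(q,0)&=1+5q+14q^2+29q^3+44q^4+47q^5+31q^6+9q^7\\
    &\equiv(1-q)^2(1+q)^4\pmod 3.
\end{align*}
Thus $F^{(2)}_\mu(0)\equiv16\equiv 2!\cdot W_3(\mu)\pmod 3$, in agreement with Theorem~\ref{thm: congruence}.
\end{example}

\section{Packing problems with small numbers}\label{Sec: encoding}
\begin{definition}
A \emph{pair instance} consists of positive integers $a_1,\dots,a_{2r}$ (the \emph{items}) and $d_1,\dots,d_r$ (the \emph{capacities}) with the following properties:
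\begin{enumerate}
    \item $\sum_ia_i=\sum_kd_k$, and
    \item if $I\subseteq[2r]$ and $\sum_{i\in I}a_i=d_k$ for some $k$, then $|I|=2$.
\end{enumerate}
A \emph{packing} is a map $f:[2r]\to[r]$ such that $\sum_{f(i)=k}a_i=d_k$ for all $k$. We denote the number of packings by $Z(a;d)$.
\end{definition}

This is a variant of numerical matching with target sums, which is strongly $\mathsf{NP}$-complete \cite{GJ79}. We need a reduction that controls the number of solutions and keeps the capacities almost linear in the size of the formula.

\begin{proposition}\label{prop: encoding}
Fix an integer $D\ge2$. Given a $3$-CNF formula $\varphi$ with $\ell$ clauses, one can construct in polynomial time a pair instance such that
\[
    r=48(2D+1)\ell,\qquad \max_kd_k=O\left(\ell^{1+9/(D-1)}\right),\qquad Z(a;d)=2^{8\ell}\,\#\varphi.
\]
The implied constant depends only on $D$.
\end{proposition}

The proof has three steps. In Section~\ref{subsec: orientations} we turn $\varphi$ into an orientation problem on a graph. In Section~\ref{subsec: labels} we subdivide the graph and give its vertices short labels, so that an edge is determined by the sum of the labels of its ends. In Section~\ref{subsec: proof of encoding} we turn the edges into bins.

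\subsection{Weighted orientations}\label{subsec: orientations}
Consider a loopless multigraph in which each edge $e$ has a \emph{weight} $\omega(e)\in\{1,2\}$ and each vertex has a \emph{demand}. We call an edge \emph{light} if its weight is $1$ and \emph{heavy} otherwise. An orientation is \emph{valid} if, at each vertex, the weights of the incoming edges add up to the demand. We use two kinds of vertices of degree three:
\begin{itemize}
    \item a \emph{copy vertex} has two light edges, one heavy edge, and demand $2$;
    \item a \emph{test vertex} has three light edges, and demand $1$ or $2$.
\end{itemize}

\begin{lem}\label{lem: orientations}
One can construct in polynomial time a multigraph $G_0$, consisting of $24\ell$ copy vertices and $8\ell$ test vertices, which has exactly $\#\varphi$ valid orientations. The sum of its demands equals the sum of its weights.
\end{lem}
\begin{proof}
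Regard literals as taking values in $\{0,1\}$, with $\bar x=1-x$. Replace each clause $x\vee y\vee z$ by the four constraints
\[
    \bar x+g_1+g_2=1,\qquad \bar y+g_1+g_3=1,\qquad x+g_3+g_4=1,\qquad \bar z+g_4+g_5=1,
\]
where $g_1,\dots,g_5$ are new Boolean variables. The first three constraints have the unique solution $(g_1,g_2,g_3,g_4)=(xy,x\bar y,\bar xy,\bar x\bar y)$. The fourth then has one solution if the clause is satisfied, and none otherwise. We obtain a system of $4\ell$ constraints with $\#\varphi$ solutions. Each constraint says that exactly one of three literals is true.

For each constraint, create test vertices $c$ and $c'$ of demands $1$ and $2$. For each variable with $o$ occurrences in the system, create copy vertices $v_1,v_1',\dots,v_o,v_o'$. Join $v_i$ to $v_i'$ by a heavy edge, and $v_i'$ to $v_{i+1}$ by a light edge, with indices modulo $o$. Let $c,c'$ belong to the constraint containing the $i$-th occurrence. Add the light edges $v_ic$ and $v_i'c'$ if that occurrence is positive, and $v_ic'$ and $v_i'c$ if it is negated. There are $12\ell$ occurrences in all. So there are $24\ell$ copy vertices, and the demands and the weights both add up to $60\ell$.

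The demand of a copy vertex is met exactly when its heavy edge enters and both light edges leave, or the reverse. If the heavy edge $v_iv_i'$ enters $v_i$, then the edge $v_i'v_{i+1}$ enters $v_i'$, so the heavy edge at $v_{i+1}$ enters $v_{i+1}$. Hence there are exactly two ways to meet the demands of the copy vertices of one variable: all heavy edges enter the vertices $v_i$, or all enter the vertices $v_i'$. Call the variable true in the first case and false in the second. Then an edge at $c$ enters $c$ exactly when the corresponding literal is true, and an edge at $c'$ enters $c'$ exactly when it is false. So the demands of $c$ and $c'$ are met if and only if the constraint holds.
\end{proof}

\subsection{Labeling the vertices}\label{subsec: labels}
The labels below use a squared Euclidean norm to force vectors to be equal. This idea is due to Behrend \cite{Beh46}; see \cite{ABHS22} for a use of Behrend's construction in a reduction to subset sum.

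Let $M=\lceil(32\ell)^{1/(D-1)}\rceil+2$, and choose distinct vectors $y(v)\in[M]^{D-1}$ for the vertices $v$ of $G_0$. Assign the points $(y(v),1)$, $(y(v),2)$, $(y(v),3)$ of $[M]^D$ to the three half-edges at $v$. Choose a first and a second end for each edge. There is a permutation of $[M]^D$ which, for every edge, sends the point of its first half-edge to the point of its second half-edge. Apply Lemma~\ref{lem: Benes} to this permutation. We obtain indices $j_1,\dots,j_{2D-1}\in[D]$ and, for each edge $e$, points $u_0(e),\dots,u_{2D-1}(e)\in[M]^D$ such that
\begin{itemize}
    \item $u_0(e)$ and $u_{2D-1}(e)$ are the points of the first and second half-edges of $e$,
    \item $u_{i-1}(e)$ and $u_i(e)$ agree outside the coordinate $j_i$, and
    \item the map $e\mapsto u_i(e)$ is injective for each $i$.
\end{itemize}
We put $j_0=j_{2D}=D$.

Let $G$ be obtained from $G_0$ by subdividing each edge $e$ with new vertices $e_0,\dots,e_{2D-1}$, listed from its first end to its second. The $2D+1$ resulting edges have weight $\omega(e)$, and the new vertices have demand $\omega(e)$. Then $G$ has $r=48(2D+1)\ell$ edges and $\#\varphi$ valid orientations, and the sum of its demands still equals the sum of its weights.

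We give each vertex $v$ of $G$ an \emph{address} $u(v)\in[M]^D$ and a \emph{type} $\tau(v)$. A vertex $v$ of $G_0$ has address $(y(v),1)$ and type $0$. The vertex $e_i$ has address $u_i(e)$, and its type is the triple
\[
    \left(i,\ u_i(e)_{j_i},\ u_i(e)_{j_{i+1}}\right),
\]
encoded as an integer in $[2DM^2]$. A vertex is determined by its address and its type. Its \emph{label} is
\[
    L(v)\coloneqq\left(u(v),\ \|u(v)\|^2,\ \tau(v),\ \tau(v)^2\right)\in\ZZ_{\ge0}^{D+3}.
\]

\begin{lem}\label{lem: labels}
Let $vw$ be an edge of $G$, and let $v',w'$ be vertices of $G$, possibly equal. If $L(v')+L(w')=L(v)+L(w)$, then $\{v',w'\}=\{v,w\}$.
\end{lem}
\begin{proof}
Two numbers are determined up to order by their sum and the sum of their squares. So we may assume that $\tau(v')=\tau(v)$ and $\tau(w')=\tau(w)$.

Suppose that $vw$ is the $i$-th edge of its path, where $0\le i\le 2D$, and let $j=j_i$. The addresses of $v$ and $w$ agree outside the coordinate $j$. Moreover, all vertices of type $\tau(v)$ have the same $j$-th coordinate. Indeed, if $v$ is a subdivision vertex, then this coordinate is recorded in the type; if $v$ is a vertex of $G_0$, then $j=D$ and the coordinate is $1$. The same holds for $w$. Hence $u(v')_j=u(v)_j$ and $u(w')_j=u(w)_j$.

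Write $\bar u$ for an address with its $j$-th coordinate deleted, and let $y=\bar u(v)=\bar u(w)$. The hypothesis now gives
\[
    \bar u(v')+\bar u(w')=2y,\qquad \|\bar u(v')\|^2+\|\bar u(w')\|^2=2\|y\|^2.
\]
Therefore $\|\bar u(v')-y\|^2+\|\bar u(w')-y\|^2=0$. So $v'$ has the address and type of $v$, and $w'$ has the address and type of $w$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop: encoding}}\label{subsec: proof of encoding}
We give each vertex of $G$ as many \emph{tokens} as it has edges. Each token has a \emph{value}, and each half-edge has an \emph{offset}, as listed in Table~\ref{tab: tokens}. Tokens of equal value are regarded as distinct. The \emph{target} of an edge is its weight plus the offsets of its two half-edges. Every edge has a subdivision vertex as an end, so every target is at most $2$.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|l|}
\hline
vertex & token values & offsets\\\hline
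copy vertex & $0,1,2$ & $0$ and $1$ on the light edges, $0$ on the heavy edge\\\hline
test vertex of demand $1$ & $0,0,1$ & all $0$\\\hline
test vertex of demand $2$ & $0,1,1$ & all $0$\\\hline
subdivision vertex of demand $\omega$ & $0,\omega$ & all $0$\\\hline
\end{tabular}
\medskip
\caption{Tokens and offsets.}
\label{tab: tokens}
\end{table}

A \emph{placement} assigns the tokens of each vertex bijectively to its half-edges, in such a way that the two values on each edge add up to the target of that edge.

\begin{lem}\label{lem: placements}
The number of placements is $2^{8\ell}\,\#\varphi$.
\end{lem}
\begin{proof}
Consider a placement and an edge of weight $\omega$. One of its ends is a subdivision vertex, whose token has value $0$ or $\omega$ and whose offset is $0$. Hence the token exceeds its offset by $\omega$ at one end of the edge, and equals its offset at the other. Orient the edge toward the former end. At every vertex, Table~\ref{tab: tokens} shows that
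\begin{equation}\label{eq: tokens}
    (\text{sum of the token values})-(\text{sum of the offsets})=\text{demand}.
\end{equation}
So the orientation is valid.

Conversely, a valid orientation prescribes a value on each half-edge, namely its offset, increased by the weight if the edge is incoming. At a copy vertex the prescribed values are $(0,1,2)$ or $(1,2,0)$, with the heavy edge listed last. Each of these is realized by one assignment of the tokens. There is also one assignment at a subdivision vertex, and there are two at a test vertex. So each valid orientation comes from exactly $2^{8\ell}$ placements.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop: encoding}]
To a token of value $b$ at a vertex $v$, attach the vector $(b,L(v))\in\ZZ_{\ge0}^{D+4}$. To an edge $vw$ with target $b$, attach the vector $(b,L(v)+L(w))$. Let $N_i$ be the largest $i$-th coordinate of a token vector. The $i$-th coordinate of an edge vector is at most $2N_i$. Put
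\[
    Q=\prod_{i=1}^{D+4}(2N_i+1),\qquad \gamma(z)=\sum_{i=1}^{D+4}z_i\prod_{k<i}(2N_k+1).
\]
The linear map $\gamma$ is a bijection from $\prod_i\{0,\dots,2N_i\}$ to $\{0,\dots,Q-1\}$. A token with vector $z$ gives the item $Q+\gamma(z)$, and an edge with vector $z$ gives the capacity $2Q+\gamma(z)$. There are $2r$ items and $r$ capacities.

Items lie in $[Q,2Q)$ and capacities lie in $[2Q,3Q)$, so a capacity can be filled only by two items. By \eqref{eq: tokens} and the equality of total demand and total weight, the token values and the targets have the same sum. Also, each label $L(v)$ occurs $\deg v$ times among the token vectors and $\deg v$ times among the edge vectors. Thus the items and the capacities have the same sum, and we have a pair instance.

Two items fill a capacity if and only if their vectors add up to the vector of the edge. By Lemma~\ref{lem: labels}, this means that the two tokens come from the two ends of the edge and that their values add up to its target. So packings are the same as placements, and $Z(a;d)=2^{8\ell}\#\varphi$ by Lemma~\ref{lem: placements}. Finally,
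\[
    Q=O(M^D\cdot M^2\cdot M^2\cdot M^4)=O\left(\ell^{(D+8)/(D-1)}\right),
\]
which is the required bound on the capacities.
\end{proof}

\section{Proof of Theorem~\ref{thm: main theorem}}\label{Sec: proof of main theorem}
Throughout this section, $\varphi$ is a $3$-CNF formula with $\ell$ clauses, and $(a;d)$ is the pair instance given by Proposition~\ref{prop: encoding} for a fixed $D$.

\subsection{Proof of Theorem~\ref{thm: main theorem} (a) and (b)}
\begin{lem}\label{lem: reduction}
The number $\#\varphi$ can be computed in polynomial time from the polynomials $F_\mu(q,0)$ for polynomially many explicit partitions $\mu$, each of size $O(\ell^{2+9/(D-1)})$.
\end{lem}
\begin{proof}
Let $Y=r+2\max_kd_k$, and let $p$ be a prime with $Y<p\le2Y$. Let $\mu$ be the partition whose $3r$ columns have heights
\[
    p-d_1,\ \dots,\ p-d_r,\ a_1,\ \dots,\ a_{2r},
\]
arranged in weakly decreasing order. Then $|\mu|=rp=O(\ell^{2+9/(D-1)})$. We call the columns of heights $p-d_k$ \emph{marked}.

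A marked column has height greater than $p/2$. Hence each of the $r$ blocks of a $p$-balanced set partition contains exactly one marked column. The other columns in the block of the $k$-th marked column have total height $d_k$. So the $p$-balanced set partitions correspond bijectively to the packings, and all their blocks have three elements. Thus $W_p(\mu)=2^rZ(a;d)$, and Theorem~\ref{thm: congruence} gives
\[
    F_\mu^{(2r)}(0)\equiv r!\,2^{r+8\ell}\,\#\varphi\pmod p.
\]
Since $p$ is odd and $p>r$, the polynomial $F_\mu(q,0)$ determines $\#\varphi$ modulo $p$.

By the prime number theorem, the product of the primes in $(Y,2Y]$ is $e^{(1+o(1))Y}$. As $Y\ge r\ge240\ell$, this exceeds $2^{3\ell}$ for large $\ell$. The Chinese remainder theorem then recovers $\#\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main theorem} (a)]
The polynomial $F_\mu$ is the coefficient of $x_1\cdots x_n$ in $\Ht_\mu$. By Theorem~\ref{thm: HHL}, $\dim(V_\mu)_{i,j}$ is the number of bijective fillings $\sigma:\mu\to[n]$ with $\inv(\sigma)=i$ and $\maj(\sigma)=j$. So both functions belong to $\SP$. The degree of $F_\mu$ in each variable is at most $\binom n2$, so polynomially many coefficients determine $F_\mu(q,0)$. Hardness now follows from Lemma~\ref{lem: reduction} with $D=2$.
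\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main theorem} (b)]
There are $\exp(O(n^{1/2}))$ partitions of size at most $n$. If $q\ge2$ is an even integer and $t\ge3$ is an odd integer, then no denominator in \eqref{eq: Pieri} vanishes. Take the first $\binom n2+1$ such values of each variable. At each of the resulting points, use \eqref{eq: recursion} to compute $F_\nu(q,t)$ for all $\nu\subseteq\mu$. These values are integers with polynomially many digits, and interpolation gives $F_\mu$. This proves the upper bound.

Suppose that $F_\mu(q,0)$ can be computed in time $\exp(O(n^{1/2-\varepsilon}))$, where $0<\varepsilon<1/2$. Choose $D$ so large that
\[
    \left(2+\frac{9}{D-1}\right)\left(\frac12-\varepsilon\right)<1.
\]
By Lemma~\ref{lem: reduction}, we can then compute $\#\varphi$ in time $2^{o(\ell)}$. This contradicts the exponential time hypothesis.
\end{proof}

\subsection{Proof of Theorem~\ref{thm: main theorem} (c)}
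For $t_0\neq0$, the factor $(t_0;t_0)_{h_j-1}$ in Theorem~\ref{thm: congruence} vanishes modulo $p$ as soon as $h_j$ exceeds the multiplicative order of $t_0$. We therefore replace each tall column by many short ones.

Write $t_0=\alpha/\beta$ in lowest terms, and take $D=2$. Let $S=\sum_kd_k$, so that $\ell\le r\le S$. Choose a prime $H$ with $S^3<H\le2S^3$, and put $Y=H^3$. We call a prime $p\in(Y,2Y]$ \emph{good} if
\begin{enumerate}[(i)]
    \item $p$ does not divide $\beta\prod_{i=1}^{2H}(\beta^i-\alpha^i)$, and
    \item for $1\le i\le r$, the number $ip$ is not congruent modulo $H$ to an integer of absolute value at most $S$.
\end{enumerate}

\begin{lem}\label{lem: good primes}
For sufficiently large $\ell$, there are more than $3\ell$ good primes.
\end{lem}
\begin{proof}
Since $t_0\neq\pm1$, the integer in (i) is nonzero. It has $O(H^2)$ digits, and hence $O(H^2)=O(Y/S)$ prime divisors. Every $i\le r$ is invertible modulo $H$. So the integers that violate (ii) lie in at most $r(2S+1)\le3S^2$ residue classes modulo $H$, and at most $3S^2H^2\le3Y/S$ of them lie in $(Y,2Y]$. On the other hand, this interval contains $(1+o(1))Y/\log Y$ primes, and $\log Y=O(\log S)$. Thus at least half of these primes are good when $\ell$ is large, and the claim follows because $Y\ge\ell^9$.
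\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main theorem} (c)]
Since $Y$ is polynomially bounded in $\ell$, the good primes can be listed in polynomial time. For a good prime $p$, write $p=N+KH$ with $H\le N<2H$. Let $\mu$ have $r$ marked columns of heights $N-d_k$, $2r$ item columns of heights $a_i$, and $rK$ padding columns of height $H$. Then $|\mu|=rp$, and all heights are less than $2H$.

Let $B$ be a set of columns with $h(B)=p$, and suppose that it contains $j$ marked columns. Let $\eta$ be the sum of the items in $B$, minus the sum of the capacities $d_k$ of the marked columns in $B$. Then $|\eta|\le S$. Reducing $h(B)=p$ modulo $H$ gives
\[
    (j-1)p\equiv-\eta\pmod H.
\]
Condition (ii) forces $j=1$. Then $\eta=0$, because $|\eta|<H$, and so $B$ contains exactly $K$ padding columns. Hence a $p$-balanced set partition amounts to a packing, together with a distribution of the padding columns that puts $K$ of them in each bin. Every block has $K+3$ elements, and therefore
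\[
    W_p(\mu)=\frac{(rK)!}{(K!)^r}\,\big((K+2)!\big)^r\,2^{8\ell}\,\#\varphi.
\]

By (i), the congruence of Theorem~\ref{thm: congruence} may be evaluated at $t=t_0$, and every factor $(t_0;t_0)_{h_j-1}$ is invertible modulo $p$. The numbers $r$, $rK$ and $K+2$ are less than $KH<p$, so all the factorials are invertible too. Consequently $F_\mu(q,t_0)$ determines $\#\varphi$ modulo $p$, in polynomial time. By Lemma~\ref{lem: good primes}, the product of the good primes exceeds $2^{3\ell}$, and we recover $\#\varphi$.
\end{proof}

\section{The Hilbert series at a fixed point}\label{Sec: fixed point}
When $q=q_0$ is fixed, we can no longer extract a Taylor coefficient at $q=1$. Instead we use the fact that $1-q_0$ is $p$-adically small, and we take bins whose size is a power of $p$. Let $\val$ be the $p$-adic valuation, and let $\dig(x)$ be the sum of the digits of $x$ in base $p$. Legendre's formula states that $\val(x!)=(x-\dig(x))/(p-1)$.

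\begin{proof}[Proof of Theorem~\ref{thm: fixed point}]
Let $s=\val(1-q_0)\ge1$. Take the pair instance of Proposition~\ref{prop: encoding} with $D=2$, and multiply all items and capacities by $p^{s+1}-1$. This does not change the packings. Let $S$ be the sum of the new capacities, and let $P$ be the least power of $p$ greater than $2S$. Let $\mu$ have $r$ marked columns of heights $P-d_k$ and $2r$ further columns of heights $a_i$. Its size $n=rP$ is polynomially bounded in $\ell$.

Pair \eqref{eq: cumulants} with $\ps_1^n$, and apply Lemma~\ref{lem: pairing} with $N=1$. This gives
\begin{equation}\label{eq: normalized}
    \frac{(P!)^r}{n!\,(1-q_0)^{2r}}\,F_\mu(q_0,t_0)
    =\sum_{\pi\in\Part([3r])}C_\pi\prod_{B\in\pi}\langle\kappa_B,\ps_1^{h(B)}\rangle\big|_{(q,t)=(q_0,t_0)},
\end{equation}
where
\[
    C_\pi\coloneqq(1-q_0)^{r-|\pi|}\,\frac{(P!)^r}{\prod_{B\in\pi}h(B)!}.
\]
The inner products in \eqref{eq: normalized} are integers. Let $j_B$ be the number of marked columns in $B$. Since $\sum_Bj_B=r$ and $\sum_Bh(B)=rP$, Legendre's formula gives
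\[
    \val(C_\pi)=\sum_{B\in\pi}\delta(B),\qquad\text{where}\quad
    \delta(B)\coloneqq s(j_B-1)+\frac{\dig(h(B))-j_B}{p-1}.
\]
There are three cases.
\begin{itemize}
    \item If $j_B=0$, then $h(B)$ is a positive multiple of $p^{s+1}-1$. By Lemma~\ref{lem: digits}, $\delta(B)\ge-s+(s+1)>0$.
    \item If $j_B\ge2$, then $\dig(h(B))\ge1$ gives $\delta(B)\ge(j_B-1)\big(s-\frac1{p-1}\big)$. This is positive because $p\ge3$.
    \item If $j_B=1$, then $\delta(B)\ge0$, with equality exactly when $h(B)$ is a power of $p$. Since $|h(B)-P|\le S<P/2$, this happens if and only if $h(B)=P$.
\end{itemize}
Hence $\val(C_\pi)>0$ unless every block has one marked column and total height $P$. The set partitions with this property correspond to the packings, and they have $C_\pi=1$. Each of their blocks has three elements. Since $(q_0,t_0)\equiv(1,0)$ modulo $p$, equation \eqref{eq: Frobenius} and Lemma~\ref{lem: one block} show that such a block satisfies
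\[
    \langle\kappa_B,\ps_1^P\rangle\big|_{(q_0,t_0)}\equiv\langle\kappa_B,\ps_P\rangle\big|_{(1,0)}=2\pmod p.
\]
We conclude that the left-hand side of \eqref{eq: normalized} is a $p$-integral rational number congruent to $2^{r+8\ell}\#\varphi$ modulo $p$. So the single value $F_\mu(q_0,t_0)$ determines $\#\varphi$ modulo $p$. In particular, it distinguishes $\#\varphi=0$ from $\#\varphi=1$, and the last assertion follows from \cite{VV86}.
\end{proof}

\section{Future directions}\label{Sec: Future}
\subsection{A classification of the points $(q,t)$}
We have not proved $\SP$-hardness at any single point $(q_0,t_0)$. Theorem~\ref{thm: fixed point} gives only the hardness of counting modulo a prime, and only at the points that it describes. It says nothing about the number of points of a Springer fiber over $\mathbb{F}_2$ or $\mathbb{F}_3$. It would be interesting to determine all points at which $F_\mu$ can be evaluated in polynomial time.

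\subsection{The line $t=-1$ and the total degree}
At $t=-1$, the factor $(t;t)_{h_j-1}$ in the packing congruence vanishes for every column of height at least $3$. On the line $q=t$, which gives the Hilbert series by total degree, setting $q=1$ makes this factor vanish for every column of height at least $2$. Our method therefore does not apply to $F_\mu(q,-1)$ or $F_\mu(q,q)$, and we do not know their complexity.

\appendix
\section{Technical lemmas}\label{Sec: Appendix}
Both lemmas in this appendix are classical. The first is the principle behind the rearrangeable networks of Bene\v{s} \cite{Ben65}, and is used in Section~\ref{subsec: labels}. The second is used in Section~\ref{Sec: fixed point}.

\begin{lem}\label{lem: Benes}
Let $(j_1,\dots,j_{2D-1})=(D,D-1,\dots,2,1,2,\dots,D)$. Every permutation $\rho$ of $[M]^D$ can be written as $\rho_{2D-1}\circ\dots\circ\rho_1$, where $\rho_i$ is a permutation that changes only the coordinate $j_i$. For fixed $D$, such a factorization can be found in time polynomial in $M$.
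\end{lem}
\begin{proof}
We use induction on $D$, the case $D=1$ being trivial. For $x\in[M]^D$, let $\bar x$ consist of its first $D-1$ coordinates. Form a bipartite multigraph on two copies of $[M]^{D-1}$, with an edge from $\bar x$ to $\overline{\rho(x)}$ for each $x$. This graph is $M$-regular. By removing perfect matchings one at a time, we find in polynomial time a proper edge coloring $c:[M]^D\to[M]$. Then each of the three steps
\[
    x\longmapsto(\bar x,c(x))\longmapsto\big(\overline{\rho(x)},c(x)\big)\longmapsto\rho(x)
\]
is a permutation of $[M]^D$. The first and the last change only the coordinate $D$. The middle one permutes each slice $[M]^{D-1}\times\{k\}$, and we factor it by applying the induction hypothesis to every slice.
\end{proof}

\begin{lem}\label{lem: digits}
If $k\ge1$ and $x$ is a positive multiple of $p^k-1$, then $\dig(x)\ge k(p-1)$.
\end{lem}
\begin{proof}
If $x<p^k$, then $x=p^k-1$ and equality holds. Otherwise, write $x=yp^k+z$ with $y\ge1$ and $0\le z<p^k$. Then $y+z$ is a smaller positive multiple of $p^k-1$, and $\dig(y+z)\le\dig(y)+\dig(z)=\dig(x)$. The claim follows by induction on $x$.
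\end{proof}

\end{document}
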